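\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tree}{\mathcal T}
\newcommand{\bd}{\partial\mathcal T}
\newcommand{\UF}{\mathcal N_F}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title{Coloured Neretin Groups by Elementary Means}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Lederle's theorem that coloured Neretin groups are compactly generated and virtually simple, and that those coming from Young subgroups have no lattices. The first two properties are read off from a generating set. The third follows from Poincar\'e recurrence and Bochert's $3$-cycle argument, and the proof covers every non-discrete coloured Neretin group.
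\end{abstract}

\section{Introduction}

Neretin's group \cite{Ner} consists of the homeomorphisms of the boundary of a regular tree that are locally given by tree automorphisms. It is totally disconnected and locally compact. Kapoudjian \cite{Kap} showed that it is simple, and Caprace and De Medts \cite{CDM} that it is compactly generated. Bader, Caprace, Gelander and Mozes \cite{BCGM} proved that it has no \emph{lattice}, that is, no discrete subgroup whose coset space carries an invariant probability measure. Further simple groups without lattices were found by Le Boudec \cite{LB}.

Lederle \cite{Led} extended these three results to the following family. Let $d\geq 2$, let $D=\{0,\dots,d\}$ and let $F\leq\Sym(D)$. The universal group $U(F)$ of Burger and Mozes \cite{BM} acts on the $(d+1)$-regular tree $\tree$. The \emph{coloured Neretin group} $\UF$ consists of the homeomorphisms of $\bd$ that are locally given by elements of $U(F)$; see Section~\ref{sec:prelim}.

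\begin{definition}
We call $F$ a \emph{Young subgroup} if it is the product of the symmetric groups on its orbits.
\end{definition}

The purpose of this paper is to give a simple proof of the next theorem. Its three parts are Theorems \ref{thm:ab} and \ref{thm:simple}, Theorem \ref{thm:cg}, and Theorem \ref{thm:nolattice}.

\begin{theorem}\label{thm:main}
Let $d\geq 2$ and $F\leq\Sym(D)$.
\begin{itemize}
\item[a)] The commutator subgroup $\UF'$ is open and simple, and $\UF/\UF'$ is a quotient of $(\mathbb Z/2\mathbb Z)^{D/F}$. In particular $\UF'$ has finite index.
\item[b)] The group $\UF$ is compactly generated.
\item[c)] If $F$ does not act freely on $D$, then $\UF$ is non-discrete and has no lattice. This applies to every Young subgroup with at most $d$ orbits.
\end{itemize}
In the situation of c), the group $\UF'$ is therefore non-discrete, compactly generated, simple and without lattices.
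\end{theorem}

For the second sentence of c), note that such a Young subgroup contains a transposition, which has a fixed point since $|D|\geq3$. The last assertion holds because an open subgroup of finite index inherits compact generation, and its lattices are lattices of the ambient group.

Theorem \ref{thm:main} contains the main theorem of \cite{Led}, where c) is proved for Young subgroups with fewer than $d$ orbits, and cocompact lattices are excluded for those with exactly $d$ orbits. The general form of c) is due to Zheng \cite{Zhe}, who deduced it from a classification of the invariant random subgroups of $\UF$. So only the proof is new.

Lederle obtains a) and b) from Matui's theorems on topological full groups \cite{Mat}, after identifying a dense subgroup of $\UF$ with the full group of a shift of finite type. Garrido and Reid \cite{GR} have since developed a general theory of compact generation and simplicity for locally compact full groups. We use neither. A counting argument shows that $\UF$ is generated by an identity neighbourhood and by involutions exchanging two half-trees, and a) and b) follow quickly. For Higman--Thompson groups, generation by such involutions is known; see \cite{GL}, where the argument is traced to an idea of Rubin. We also use two classical devices: the infinite product trick of Anderson \cite{And} and Tits \cite{Tits}, and the double commutator trick found in Higman \cite{Hig} and Epstein \cite{Eps}.

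The main simplification concerns c). As in \cite{BCGM}, a lattice yields subgroups of at most exponential index in large symmetric groups. In \cite{BCGM,Led} these are shown to contain alternating groups on a fixed proportion of the points, so large that the lattice must come arbitrarily close to the identity. For general $d$ this takes Babai's bounds on primitive groups \cite{Bab1,Bab2} and careful control of the base of the exponential. Zheng's proof uses the Praeger--Saxl bound \cite{PS} and probabilistic estimates. We aim at a weaker conclusion. By recurrence, it is already contradictory for a conjugate of the lattice to contain \emph{one} non-trivial element of $U(F)$ that fixes a half-tree. To produce such an element, alternating groups of the fixed degree $2d+1$ are enough. Bochert's argument from 1889 \cite{Boc} supplies them under any exponential bound. Apart from that, the only fact about finite groups we need is the simplicity of $\Alt(m)$ for $m\geq5$.

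The earlier proofs give additional information that ours does not. We do not recover Zheng's classification, Lederle's finitely presented dense subgroup, or the absence of lattices in the open subgroup $O$ studied in \cite{BCGM,Led}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} defines the groups and collects their elementary properties. Section \ref{sec:swaps} provides the generating set, and Section \ref{sec:simple} deduces a) and b) from it. Section \ref{sec:lattices} proves c) and needs only Section \ref{sec:prelim}.

\section{Preliminaries and basic results}\label{sec:prelim}

\subsection{Trees}

Let $W$ be the free product of $d+1$ groups of order two, with generating set $D$. We take $\tree$ to be its Cayley graph. Thus the vertices are the reduced words over $D$, and $w$ is joined to $wa$ by an edge of \emph{colour} $a\in D$. The root $v_0$ is the empty word, and the \emph{depth} $|v|$ of a vertex is its length. We write $S_n$ for the set of vertices of depth $n$ and $B_n$ for the subtree of vertices of depth at most $n$. The words beginning with $v$ span the subtree $\tree_v$. The boundary $\bd$ is the Cantor space of infinite reduced words.

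\paragraph{Cones.} A directed edge points into a half-tree, and we call the set of ends of this half-tree a \emph{cone}. As $d\geq2$, a cone determines its directed edge. The complement of a cone is a cone. The cones $\bd_v$ with $v\neq v_0$ are called \emph{rooted}, of depth $|v|$; they form a basis of the topology. A homeomorphism is \emph{supported in} a set if it is the identity outside that set.

\subsection{Colourings and universal groups}

At each vertex, an automorphism of $\tree$ induces a permutation of the colours. The closed subgroup $U=U(F)\leq\Aut(\tree)$ consists of the automorphisms for which all these local permutations belong to $F$. It contains $W$, acting by left multiplication. For $f\in F$ it also contains the automorphism $\hat f$ that applies $f$ to every letter of a word.

\begin{notation}
Let $D^{(0)},\dots,D^{(l)}$ be the orbits of $F$. An edge has \emph{label} $i$ if its colour lies in $D^{(i)}$. A cone has the label of its edge, and a vertex $v\neq v_0$ has the label of $\bd_v$. For $n\geq1$, the set $S_n^{(i)}$ of vertices in $S_n$ with label $i$ has $|D^{(i)}|\,d^{n-1}$ elements.

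Let $U_n$ be the pointwise stabilizer of $B_n$ in $U$. These compact open subgroups form a neighbourhood basis of the identity. For a cone $C$, let $K(C)$ be the group of elements of $U$ supported in $C$.
\end{notation}

Since $U=WU_0$, the group $U$ is compactly generated.

\begin{lemma}\label{lem:basic}
Let $C$ be a cone.
\begin{itemize}
\item[a)] The $U$-orbit of $C$ consists of all cones with the same label as $C$.
\item[b)] For every clopen set $A\neq\bd$ there is $u\in U$ with $uA\subset C$.
\item[c)] The stabilizer of $C$ in $U$ is $K(C)\times K(\bd\setminus C)$. For $n\geq1$ we have $U_n=\prod_{v\in S_n}K(\bd_v)$.
\item[d)] There is $t\in U$ such that the cones $t^kC$, $k\geq0$, are pairwise disjoint, and each $U_n$ contains $K(t^kC)$ for all large $k$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Elements of $U$ preserve labels. The group $W$ is transitive on the directed edges of each colour, and $\hat f$ changes the colour $a$ to $f(a)$.

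b) The set $A$ lies in a cone, namely the complement of a small rooted cone. Since $C$ contains cones of every label, a) applies.

c) Membership in $U$ is checked vertex by vertex. So if $u\in U$ fixes a directed edge, the automorphism that equals $u$ on one side of it and the identity on the other is again in $U$. Both claims follow.

d) After conjugating by an element of $W$ we have $C=\bd_a$ with $a\in D$. Let $t=bc\in W$, where $a,b,c$ are distinct colours. Then $t^kC=\bd_{(bc)^ka}$. These cones are pairwise disjoint, and $K(t^kC)\leq U_{2k+1}$.
\end{proof}

\subsection{Almost automorphisms}

\begin{definition}
The group $G=\UF$ consists of all homeomorphisms of $\bd$ that agree near each point with some element of $U$. We say that $g\in G$ is \emph{defined at level} $n\geq1$ if, for every $v\in S_n$, it agrees on $\bd_v$ with an element of $U$ and the cone $g\bd_v$ is rooted.
\end{definition}

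An element $u\in U$ maps $\tree_v$ to $\tree_{uv}$ as soon as $|v|>|u^{-1}v_0|$. By compactness, every $g\in G$ is therefore defined at all sufficiently large levels $n$. For such $n$, the group $gU_ng^{-1}=\prod_{v\in S_n}K(g\bd_v)$ contains some $U_m$. Hence the $U_n$ are a neighbourhood basis of the identity for a group topology on $G$. This is the topology of \cite{Led}, in which $U$ is an open subgroup.

\begin{definition}
Let $C$ be a cone and $u\in U$, and suppose that $C$ and $uC$ are disjoint and do not cover $\bd$. The \emph{swap} $s(u,C)\in G$ is the involution equal to $u$ on $C$, to $u^{-1}$ on $uC$, and to the identity elsewhere. Its \emph{label} is that of $C$.
\end{definition}

Two disjoint rooted cones never cover $\bd$. So if they have the same label, some swap exchanges them.

\paragraph{Finite quotients.} Let $O_n$ be the group of elements that are defined at level $n$ and permute the rooted cones of depth $n$. It contains $U_0$, and its action on these cones is a homomorphism
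\[
\pi_n\colon O_n\longrightarrow P_n:=\prod_{i=0}^l\Sym(S_n^{(i)}).
\]
The kernel is $U_n$ by Lemma \ref{lem:basic}c). Each transposition in $P_n$ is the image of a swap, so $\pi_n$ is surjective.

\section{From almost automorphisms to swaps}\label{sec:swaps}

Let $\Sigma$ be the set consisting of all swaps of two rooted cones of depth at least $2$, and of all elements of the groups $K(\bd_v)$ with $|v|\geq2$.

\begin{theorem}\label{thm:gen}
The set $\Sigma$ generates $G$.
\end{theorem}

Call a finite subtree \emph{complete} if it contains $B_1$ and each of its \emph{internal} vertices, meaning those that are not leaves, has all its neighbours in the subtree. The partitions of $\bd$ into rooted cones are exactly the families $\{\bd_v\}$ where $v$ runs through the leaves of a complete subtree.

\begin{lemma}\label{lem:count}
If two complete subtrees have equally many leaves of each label, then they have equally many internal vertices of each label.
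\end{lemma}

\begin{proof}
Suppose a complete subtree has $n_i$ leaves and $m_i$ internal vertices of label $i$. Including the root, it has $m=1+\sum_i m_i$ internal vertices. Counting incidences between internal vertices and edges of label $i$ gives
\[
m\,|D^{(i)}|=2m_i+n_i .
\]
Summing over $i$ gives $(d-1)m=\sum_i n_i-2$. So the $n_i$ determine $m$, and then they determine the $m_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Let $H$ be the group generated by all swaps. Cutting $C$ into small rooted cones writes $s(u,C)$ as a product of swaps from $\Sigma$, so $H\leq\langle\Sigma\rangle$.

Let $g\in G$ be defined at level $n\geq2$. Among the elements of $Hg$ defined at level $n$, choose $h$ so that the sum of the depths of the cones $h\bd_v$, $v\in S_n$, is minimal. These cones correspond to the leaves of a complete subtree $T$. Since $h$ preserves their labels, Lemma \ref{lem:count} applies to $T$ and $B_n$.

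Suppose $T\neq B_n$. The two trees have the same number of internal vertices, so some internal vertex of $B_n$ is not internal in $T$. Such a vertex $v$ of minimal depth is a leaf of $T$, and $|v|<n$. By the lemma, there is in turn a vertex $w$ with the label of $v$ that is internal in $T$ but not in $B_n$. Then $|w|\geq n>|v|$, and $w\notin\tree_v$ because $v$ is a leaf of $T$. Hence $\bd_v$ and $\bd_w$ are disjoint. Let $s$ be a swap exchanging them. The element $sh$ is again defined at level $n$. In passing from $h$ to $sh$, the depth of one image cone increases by $|w|-|v|$, while the depths of the image cones inside $\bd_w$ decrease by the same amount. There are at least two of the latter, and all other depths are unchanged. This contradicts minimality.

So $T=B_n$, that is, $h\in O_n$. As $\pi_n(H\cap O_n)=P_n$, we obtain $g\in HU_n$. Finally $U_n\leq\langle\Sigma\rangle$ by Lemma \ref{lem:basic}c).
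\end{proof}

\section{Compact generation and virtual simplicity}\label{sec:simple}

\begin{theorem}\label{thm:cg}
The group $G$ is generated by $U$ and finitely many swaps. In particular it is compactly generated.
\end{theorem}

\begin{proof}
Consider pairs of disjoint cones $C_1,C_2$ that have the same label and do not cover $\bd$. Their edges point away from each other, and we let $r$ be the distance between the origins of these edges. The pairs with $r\leq3$ fall into finitely many $U$-orbits. Choose a swap for one pair in each orbit, and let $H$ be generated by these swaps and $U$. By Theorem \ref{thm:gen} it suffices to show that $H$ contains every swap.

Two swaps of the same pair differ by an element of $K(C_1)K(C_2)\leq U$. So we only need one swap in $H$ for each pair, and we have it when $r\leq 3$.

Let $r\geq4$ and argue by induction. On the geodesic between the two origins, let $x$ be the vertex at distance $2$ from the origin belonging to $C_1$. Let $y$ be a neighbour of $x$ off this geodesic, and let $a$ be the colour of the edge of $C_1$. Define $C_3$ to be the cone of $(x,y)$ if this edge has colour $a$, and the cone of $(y,ya)$ otherwise. Then $C_3$ has the same label as $C_1$ and $C_2$ and is disjoint from both. Its distance from $C_1$ is at most $3$, and its distance from $C_2$ is at most $r-1$. So $H$ contains a swap $s_1$ of $C_1,C_3$ and a swap $s_2$ of $C_3,C_2$. The product $s_1s_2s_1$ is a swap of $C_1,C_2$.
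\end{proof}

We use the convention $[g,h]=ghg^{-1}h^{-1}$.

\begin{theorem}\label{thm:ab}
The subgroup $G'$ is open, and $G/G'$ is a quotient of $(\mathbb Z/2\mathbb Z)^{D/F}$.
\end{theorem}

\begin{proof}
Let $C$ be a cone, let $x\in K(C)$, and take $t$ from Lemma \ref{lem:basic}d). The elements $t^kxt^{-k}$, $k\geq 0$, commute and tend to the identity, so their product converges to some $z\in U$. Since $z=x\cdot tzt^{-1}$, we have $x=[z,t]$. Thus $G'$ contains every $K(C)$, and hence the open subgroup $U_1$.

By Theorem \ref{thm:gen}, the group $G/G'$ is now generated by the images of swaps. These have order at most two, so it remains to show that swaps $s(u_1,C_1)$ and $s(u_2,C_2)$ with the same label are conjugate. By Lemma \ref{lem:basic}b) we may assume that their supports are disjoint. Choose $u\in U$ with $uC_1=C_2$. Then $s(u,C_1)\,s(u_2uu_1^{-1},u_1C_1)$ conjugates the first swap to the second.
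\end{proof}

\begin{theorem}\label{thm:simple}
Every non-trivial subgroup $N\leq G$ normalized by $G'$ contains $G'$. In particular $G'$ is simple.
\end{theorem}

\begin{proof}
For a cone $C$, let $G_C$ be the group of elements of $G$ supported in $C$. Any two elements of $\Sigma$ are supported in a union of four rooted cones of depth at least $2$. This union is not all of $\bd$, because $|S_2|\geq6$. By Lemma \ref{lem:basic}b),
\begin{equation}\label{eq:pairs}
\text{any two elements of $\Sigma$ can be conjugated simultaneously into $G_C$.}
\end{equation}
In particular $G=G'G_C$ for every cone $C$.

Choose $1\neq x\in N$, a cone $E$ with $xE\cap E=\emptyset$, and pairwise disjoint cones $C,C_1,C_2\subset E$. Let $a,b\in G_C$. There are $a_1\in G_{C_1}$ and $b_2\in G_{C_2}$ such that $\alpha=aa_1$ and $\beta=bb_2$ lie in $G'$. The element $x\alpha^{-1}x^{-1}$ is supported in $xE$, so it commutes with $\beta$. Therefore
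\[
[a,b]=[\alpha,\beta]=[[\alpha,x],\beta]\in N .
\]
So $N$ contains $[G_C,G_C]$ and all its $G'$-conjugates. As $G=G'G_C$, it contains the normal closure $M$ of $[G_C,G_C]$ in $G$. By \eqref{eq:pairs}, the generators of $G$ commute modulo $M$. Hence $G'\leq M\leq N$. Finally $G'\neq1$, since $W$ is not abelian.
\end{proof}

\section{No lattices}\label{sec:lattices}

\begin{theorem}\label{thm:nolattice}
If $F$ does not act freely on $D$, then $G$ is non-discrete and has no lattice.
\end{theorem}

\begin{notation}
For a lattice $\Gamma\leq G$, let $\nu$ be the invariant probability measure on $G/\Gamma$ and let $x_0\in G/\Gamma$ be the trivial coset. Non-empty open subsets of $G/\Gamma$ have positive measure. We put $\Gamma_n=\pi_n(\Gamma\cap O_n)\leq P_n$.
\end{notation}

\subsection{Recurrence and covolume}

\begin{lemma}\label{lem:recurrence}
If $\Gamma\leq G$ is a lattice and $C$ is a cone, then $\Gamma\cap K(C)=1$.
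\end{lemma}

\begin{proof}
Suppose not. The stabilizer $L$ of $C$ in $U$ is open and normalizes $K(C)$. So $Y=Lx_0$ has positive measure, and the stabilizer of each point of $Y$ meets $K(C)$ non-trivially. Take $t$ from Lemma \ref{lem:basic}d). The sets $t^kY$ all have the same positive measure and $\nu$ is finite, so some point lies in infinitely many of them. Its stabilizer meets $K(t^kC)$ non-trivially for infinitely many $k$, and hence is not discrete. But this stabilizer is a conjugate of $\Gamma$.
\end{proof}

The next lemma is a crude form of the covolume estimate in \cite{BCGM,Led}.

\begin{lemma}\label{lem:covolume}
For every lattice $\Gamma\leq G$ there is $c\geq1$ such that, for all $n\geq1$ and all $i$, the index of $\Gamma_n\cap\Sym(S_n^{(i)})$ in $\Sym(S_n^{(i)})$ is at most $c^{|S_n^{(i)}|}$.
\end{lemma}

\begin{proof}
Let $\varepsilon=\nu(U_0x_0)>0$. The set $U_0x_0$ is covered by $[U_0:U_n]$ translates of $U_nx_0$, so $\nu(U_nx_0)\geq\varepsilon/[U_0:U_n]$. For $g\in O_n$, the translate $gU_nx_0=U_ngx_0$ is a $U_n$-orbit. Two such translates coincide if the cosets $\pi_n(g)\Gamma_n$ do, and are disjoint otherwise. Hence
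\[
[P_n:\Gamma_n]\leq[U_0:U_n]/\varepsilon .
\]
An element of $U_0$ is determined on $B_n$ by its local permutations at the vertices of $B_{n-1}$, of which there are at most $(d+1)d^{n-1}$. So $[U_0:U_n]\leq|F|^{(d+1)d^{n-1}}$. The index in the statement is at most $[P_n:\Gamma_n]$, and $|S_n^{(i)}|\geq d^{n-1}$. Thus $c=|F|^{d+1}/\varepsilon$ will do.
\end{proof}

\subsection{The group $\UF$ has no lattice}

We need one fact about permutation groups, which is proved in the next subsection. Here $\Alt(Z)$ is understood to fix every point outside $Z$.

\begin{proposition}\label{prop:bochert}
Let $c\geq1$ and $m\geq3$. If $\Omega$ is a sufficiently large finite set, then every subgroup $H\leq\Sym(\Omega)$ of index at most $c^{|\Omega|}$ contains $\Alt(Z)$ for some $Z\subset\Omega$ with $|Z|=m$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:nolattice}]
Choose $1\neq f\in F$ fixing a colour $a$. If $w$ is a word ending in $a$, then $w\hat fw^{-1}$ fixes $w$ and its parent. By Lemma \ref{lem:basic}c), it agrees on $\tree_w$ with an element $\sigma_w\in K(\bd_w)$. This element sends each child $wb$ of $w$ to $wf(b)$. So $1\neq\sigma_w\in U_{|w|}$, and $G$ is not discrete.

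Suppose that $\Gamma\leq G$ is a lattice, and put $m=2d+1$. By discreteness, Lemma \ref{lem:covolume} and Proposition \ref{prop:bochert}, we can fix $n\geq3$ such that $\Gamma\cap U_n=1$ and such that there are proper subsets $Z_i\subset S_n^{(i)}$ with
\[
|Z_i|=m\qquad\text{and}\qquad\prod_{i=0}^l\Alt(Z_i)\leq\Gamma_n .
\]

\emph{Step 1: A conjugate of $\Gamma$ contains a non-trivial element $\gamma\in U$.}
Take distinct words $w_1,w_2\in S_{n-1}$ ending in $a$, and let $\sigma=\sigma_{w_1}\sigma_{w_2}\in U_0$. The permutation $\pi_n(\sigma)$ is non-trivial and moves only children of $w_1$ and $w_2$, hence at most $2d<m$ vertices. It is even on each $S_n^{(i)}$, since it consists there of two disjoint copies of the same permutation.

Conjugating $\Gamma$ by an element of $O_n$ preserves the condition $\Gamma\cap U_n=1$. As $\pi_n$ is surjective, such a conjugation can move the $Z_i$ to any prescribed $m$-element subsets of the $S_n^{(i)}$. So we may assume that $\pi_n(\sigma)\in\prod_i\Alt(Z_i)$. Since $\pi_n$ is injective on $\Gamma\cap O_n$, there is a subgroup $\Lambda\leq\Gamma\cap O_n$ that it maps isomorphically onto $\prod_i\Alt(Z_i)$. Let $\gamma\in\Lambda$ satisfy $\pi_n(\gamma)=\pi_n(\sigma)$. Then $\gamma\neq1$ and $\gamma\in\sigma U_n\subset U$.

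\emph{Step 2: The element $\gamma$ is the identity on a cone.}
Choose $v\in S_n\setminus\bigcup_iZ_i$. The group $\Lambda$ preserves $\bd_v$ and acts on it through automorphisms of the rooted tree $\tree_v$. It is a product of copies of $\Alt(m)$, which is simple of order greater than $d!$. So every action of $\Lambda$ on $d$ points is trivial. Consequently, whenever $\Lambda$ fixes a vertex of $\tree_v$, it fixes the $d$ children of that vertex. By induction $\Lambda$ acts trivially on $\tree_v$.

We have found $1\neq\gamma\in\Gamma\cap K(\bd\setminus\bd_v)$, contrary to Lemma \ref{lem:recurrence}.
\end{proof}

\begin{remark}
Doubling a permutation to make it even, as in Step 1, is borrowed from \cite{BCGM}. The induction in Step 2 also appears, for another purpose, in \cite[Section~3]{LB}. The hypothesis of the theorem cannot be dropped: if $F$ acts freely, then $U_1=1$, so $G$ is discrete and is a lattice in itself.
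\end{remark}

\subsection{Subgroups of exponential index}

Step 1 below is Bochert's argument \cite{Boc}; compare \cite[Section 3.3]{DM}. Step 2 uses the classical fact that overlapping $3$-cycles generate an alternating group, whose proof we include.

\begin{proof}[Proof of Proposition \ref{prop:bochert}]
Let $k=\lfloor|\Omega|/(2m)\rfloor$. Since $k!$ grows faster than any exponential, we have $k!>c^{|\Omega|}$ once $\Omega$ is large. Then $H$ meets $\Sym(A)$ non-trivially for every $A\subset\Omega$ with $|A|\geq k$.

\emph{Step 1: Every $A\subset\Omega$ with $|A|\geq2k$ supports a $3$-cycle of $H$.}
Let $M\subset A$ be maximal subject to $H\cap\Sym(M)=1$. Then $|M|<k$, so some $1\neq g\in H$ is supported in $A\setminus M$. Pick a point $x$ moved by $g$. By maximality, some $1\neq h\in H$ is supported in $M\cup\{x\}$, and it must move $x$. Thus $x$ is the only point moved by both $g$ and $h$, and $[g,h]=(x\;\,gx)(hx\;\,gx)$ is a $3$-cycle supported in $A$.

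\emph{Step 2: The $3$-cycles of $H$ generate a large alternating group.}
Join two points of $\Omega$ if some $3$-cycle of $H$ moves both. A set containing one point from each component of this graph supports no $3$-cycle of $H$. By Step 1 there are fewer than $2k$ components, so some component $Y$ has $|Y|>|\Omega|/(2k)\geq m$. It suffices to prove $\Alt(Y)\leq H$.

The set $Y$ supports a $3$-cycle of $H$, so we can choose $Z\subset Y$ maximal subject to $|Z|\geq3$ and $\Alt(Z)\leq H$. If $Z\neq Y$, then some $3$-cycle $\tau\in H$ moves both a point of $Z$ and a point of $Y\setminus Z$. We may assume that $\tau$ moves exactly one point $x$ outside $Z$. Indeed, otherwise it moves exactly one point $z\in Z$, and we replace it by $\tau\rho\tau^{-1}$, where $\rho\in\Alt(Z)$ is a $3$-cycle moving $z$. Now $\langle\Alt(Z),\tau\rangle$ is a transitive subgroup of $\Alt(Z\cup\{x\})$ that contains the stabilizer of $x$. So it equals $\Alt(Z\cup\{x\})$, contradicting maximality.
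\end{proof}

\end{document}
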